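\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dasc}{\mathrm{dasc}}
\newcommand{\Cd}{\mathcal{C}_d}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Dom}{\mathcal{U}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Asymptotics of weak ascent sequences]{The asymptotic number of weak ascent sequences\\ and difference ascent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weak ascent sequence, difference ascent sequence, Fishburn numbers, asymptotic enumeration, local limit theorem.}

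\begin{document}
\begin{abstract}
We give an asymptotic equivalent for the number of weak ascent sequences of
length $n$ and, more generally, for the number of $d$-ascent sequences for every
fixed $d\ge1$. This number is asymptotic to a constant times
$n!\,(6/\pi^2)^n\,n^{(d/2)\log n+\beta}(\log n)^{-3/2}$, where the exponent
$\beta$ is determined by the critical orbit of a map with a parabolic fixed
point. We also give an asymptotic equivalent when the number of $d$-ascents is
prescribed. It follows that this statistic obeys a local limit theorem, and that
the generating functions are not D-finite.
\end{abstract}
\maketitle

\section{Introduction}

Ascent sequences encode $(2+2)$-free posets, Fishburn permutations, Stoimenow
matchings and Fishburn matrices~\cite{BMCDK,DP}. They are counted by the Fishburn
numbers, which by a theorem of Zagier~\cite{Zagier} are asymptotic to
\begin{equation}\label{zagier}
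\frac{12\sqrt3}{\pi^{5/2}}\,e^{\pi^2/12}\;n!\,\Bigl(\frac6{\pi^2}\Bigr)^n\sqrt n .
\end{equation}
B\'enyi, Claesson and Dukes~\cite{BCD} introduced weak ascent sequences and put
them in bijection with classes of permutations, matrices, posets and inversion
sequences. Dukes and Sagan~\cite{DS} placed both kinds of sequence in one family.
In this paper we find the counterpart of \eqref{zagier} for every other member of
that family. When $a$ and $b$ bound an integer variable, $[a,b]$ denotes the set
of integers between them.

\begin{definition}[\cite{DS}]
Let $d\ge0$. A word $w=w_1\dots w_n$ of nonnegative integers has a
\emph{$d$-ascent} at position $i$ if $w_{i+1}>w_i-d$. Let $\dasc(w)$ be the number
of $d$-ascents. The word $w$ is a \emph{$d$-ascent sequence} if $w_1=0$ and
$w_{i+1}\le 1+\dasc(w_1\dots w_i)$ for all $i\in[1,n-1]$.
\end{definition}

Ascent sequences are the case $d=0$ and weak ascent sequences are the case $d=1$.
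Let $A_n$ be the number of $d$-ascent sequences of length $n$, and let $a_{n,k}$ be
the number of those with $k-1$ $d$-ascents. Table~\ref{small} shows the first
values.

\begin{table}[ht]
$$\begin{array}{c|rrrrrrrr}
n&1&2&3&4&5&6&7&8\\\hline
d=0&1&2&5&15&53&217&1014&5335\\
d=1&1&2&6&23&106&567&3440&23286\\
d=2&1&2&6&24&118&682&4506&33376
\end{array}$$
\caption{The numbers $A_n$.}\label{small}
\end{table}

For $d=1$, B\'enyi, Claesson and Dukes gave a recurrence with alternating signs for
$a_{n,k}$, which corresponds to a functional equation of Auli and
Elizalde~\cite{AE}. On the growth of $A_n$ they noted only that it lies between
$n^{n/2}$ and $n!$. Later work extended their bijections to all
$d$~\cite{DS,ZZ,CCS} and counted restricted classes~\cite{BMR,CCS,CCS2}. For $d=0$,
Hwang and Jin~\cite{HJ} generalised \eqref{zagier}, and Hwang, Jin and
Schlosser~\cite{HJS} proved that the number of ascents is asymptotically normal.
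These analyses start from explicit $q$-series, and no such series is known for
$d\ge1$. To our knowledge, even the limit of $(A_n/n!)^{1/n}$ has not been
determined for any $d\ge1$.

From now on $d\ge1$ is fixed. Put
$$\zeta=\frac{\pi^2}{6},\qquad \rho=\frac{d^d}{(d+1)^{d+1}},$$
and let $V$ be the inverse of the decreasing function $v\mapsto v^{d-1}(1-v)$ on
$v>(d-1)/d$. Our main result is the following.

\begin{theorem}\label{main}
Let $y_0=\rho$ and $y_{j+1}=y_jV(y_j)$. Define
$$\alpha_d=\lim_{j\to\infty}\Bigl(\frac1{y_j}-j-d\log j\Bigr)-\frac12,
\qquad \Lambda(L)=L^{-3/2}\exp\Bigl(\frac d2L^2+\alpha_dL\Bigr).$$
Then, as $n\to\infty$,
$$A_n\sim \Cd\,\frac{e^{\zeta/2}}{\zeta}\; n!\,\zeta^{-n}\,
\Lambda\Bigl(\log\frac n\zeta\Bigr),$$
where $\Cd$ is the positive constant given in \eqref{constant}.
\end{theorem}

For $d=1$ the iteration is $y_{j+1}=y_j-y_j^2$ with $y_0=1/4$. It is familiar from
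the height of binary trees~\cite{FO}, and the constant $1.76799378\ldots$ recorded
by Finch~\cite{Finch} equals $\alpha_1-\frac12$. So the number of weak ascent
sequences is asymptotic to a positive constant times
$$n!\,\Bigl(\frac6{\pi^2}\Bigr)^n\,
\frac{n^{\frac12\log n+\beta}}{(\log n)^{3/2}},
\qquad \beta=\alpha_1-\log\zeta=1.77029\ldots.$$
By \cite{BCD,AE}, the same formula counts weak Fishburn permutations, weakly
$(3+1)$-free factorial posets, the binary matrices of \cite{BCD}, and inversion
sequences avoiding $\underline{10}0$ or avoiding $\underline{10}1$.

In Section~\ref{runs} we give an exact recurrence for all $d$ and count the
sequences that have a $d$-ascent at every position. Section~\ref{iter} studies the
iteration above and a perturbation of it. In Section~\ref{fixedK} we use the
perturbed iteration to build a positive approximate solution of the transfer
equations, and we deduce the asymptotics of $\sum_na_{n,k}z^n$ for small $z>0$. In
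Section~\ref{enum} we obtain an asymptotic equivalent of $a_{n,k}$ for $k/n$
bounded away from $0$ and $1$ (Theorem~\ref{bivariate}), and then
Theorem~\ref{main}.

\section{Runs}\label{runs}

As in \cite{BCD,DS}, cut a word at each of its $d$-ascents and call the pieces
\emph{runs}. Within a run, each entry is at least $d$ smaller than the one before.
A word is a $d$-ascent sequence exactly when, for each $j$, the entries of its
$j$th run lie in $[0,j-1]$. Thus $a_{n,k}$ counts sequences with $k$ runs, and
$$g_k(z)=\sum_n a_{n,k}z^n$$
is a polynomial. The next formula is not needed later, but it extends the exact
enumeration of \cite{BCD} to all $d$. We set $a_{0,0}=1$, we set $a_{n,k}=0$ for all
other pairs outside $1\le k\le n$, and we take $\binom mi=0$ for $m<i$.

\begin{proposition}\label{exact}
For $n\ge1$,
$$a_{n,k}=\sum_{i=1}^n\sum_{j=0}^{i-1}(-1)^j\binom{i-1}{j}
\binom{k-j-(d-1)(i-1)}{i}\,a_{n-i,\,k-j-1}.$$
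\end{proposition}

\begin{proof}
Take a possibly empty $d$-ascent sequence with $h$ runs, and append one of the
$\binom{h+1-(d-1)(i-1)}{i}$ runs of length $i\ge1$ with entries in $[0,h]$. The
result is a $d$-ascent sequence. Give this pair the weight $u^{h+1}(1-u)^{i-1}$. A
sequence with $k$ runs, the last of length $m$, arises once for each $i\in[1,m]$.
Its total weight is
$\sum_{i=1}^{m-1}u^{k+1}(1-u)^{i-1}+u^k(1-u)^{m-1}=u^k$. Now compare coefficients of
$u^k$ over all sequences of length $n$.
\end{proof}

The sequences counted by $a_{k,k}$ are called \emph{$d$-increasing} in \cite{DS}.
They are counted by the Catalan numbers when $d=1$. When $d=2$ they are in
bijection~\cite{DS} with the rooted duplication trees enumerated by Gascuel et
al.~\cite{GHJM}. We need their asymptotics for all $d$.

\begin{lemma}\label{increasing}
There is a constant $\kappa>0$, depending on $d$, such that
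$a_{k,k}\sim\kappa\rho^{-k}k^{-3/2}$.
\end{lemma}

\begin{proof}
A \emph{walk} is a sequence of integers $h_0,h_1,\dots$ with
$0\le h_{j+1}\le h_j+d$. The substitution $h_j=j-w_{j+1}$ identifies $d$-increasing
sequences of length $k+1$ with $k$-step walks from $0$ that satisfy $h_j\le j$ for
all $j$.

Let $B=B(x)$ be the power series with $B=1+xB^{d+1}$. The generating function for
all walks from $h$, by number of steps, is $B^{h+d+1}$. Indeed these series satisfy
the defining equations $F_h=1+x\sum_{i=0}^{h+d}F_i$. By
\cite[Theorem VI.6]{FS}, $B$ continues analytically to a $\Delta$-domain at $\rho$.
It has a convergent expansion in $\sqrt{1-x/\rho}$ with constant term $B_0=(d+1)/d$,
and $[x^k]B\sim\sqrt{(d+1)/(2\pi d^3)}\,\rho^{-k}k^{-3/2}$.

For $m\ge0$, let $I_m(x)$ count the walks from $0$ with $h_j\le j+m$ for all $j$.
Let $N^{(m)}_{j,h}$ count the $j$-step walks from $0$ to $h$ that first violate this
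bound at time $j$. Splitting a walk at its first violation gives
$$I_m(x)=\Theta_m(x,B(x)),\qquad
\Theta_m(x,s)=s^{d+1}-\sum_{j\ge1}\sum_{h>j+m}N^{(m)}_{j,h}x^js^{h+d+1}.$$
Every step is at most $d$. So for $s>1$ we have
$\sum_hN^{(m)}_{j,h}s^h\le\nu(s)^j$, where $\nu(s)=s^{d+1}/(s-1)$. Since
$\nu(B_0)=1/\rho$ and $\nu'(B_0)=0$, some $s>B_0$ has $\rho\,\nu(s)B_0/s<1$. Choose
$x_1>\rho$ and $s_1\in(B_0,s)$ with $x_1\nu(s)s_1/s<1$. Then
$$\sum_{j,h}N^{(m)}_{j,h}x_1^js_1^h\le(s_1/s)^m\sum_j\bigl(x_1\nu(s)s_1/s\bigr)^j.$$
Hence $\Theta_m$ is analytic on the polydisc of radii $x_1,s_1$, and it converges
there uniformly to $s^{d+1}$ as $m\to\infty$. Singularity analysis
\cite[Chapter VI]{FS} now gives
$$[x^k]I_m=\bigl(\partial_s\Theta_m(\rho,B_0)+o(1)\bigr)[x^k]B.$$
The case $m=0$ shows that $a_{k,k}\rho^kk^{3/2}$ converges to
$$\kappa=\rho\sqrt{\frac{d+1}{2\pi d^3}}\;\partial_s\Theta_0(\rho,B_0).$$
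For large $m$ we have $\partial_s\Theta_m(\rho,B_0)>0$. Prefixing $m$ steps at
height $0$ shows that $[x^{k+m}]I_0\ge[x^k]I_m$. Therefore $\kappa>0$.
\end{proof}

\section{A parabolic iteration and its perturbation}\label{iter}

Let $y_*=d^{d-1}/(d+1)^d$, so that $V(y_*)=d/(d+1)$. For $0\le y<y_*$, and with
$V=V(y)$, define
$$f(y)=yV,\qquad \mu(y)=\frac{V^{d+2}}{(d+1)V-d}.$$
Then $f'(y)=V\,\frac{(d+1)V-d}{dV-d+1}\in(0,1]$. The point $y_*$ is the critical
point of $f$, and $\rho=y_*V(y_*)<y_*$ is the critical value. From
$V(y)=1-y-(d-1)y^2+O(y^3)$ we get
\begin{equation}\label{taylor}
\begin{gathered}
-\log V(y)=y+(d-\tfrac12)y^2+O(|y|^3),\qquad 1/V(y)=1+y+dy^2+O(|y|^3),\\
\log\mu(y)=-y+O(y^2).
\end{gathered}
\end{equation}
For $0<y<y_*$, let $y_0=y$ and $y_{j+1}=f(y_j)$, and put
\begin{align*}
t_J(y)&=J-\frac1{y_J}-d\log y_J,\\
\omega_J(y)&=\sum_{j<J}\log\bigl(y_j\mu(y_j)\bigr)-\frac{1+\log y_J}{y_J}
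-\frac12\log y_J-\frac d2\log^2y_J.
\end{align*}
The limit of $t_J$ is, up to sign, the classical Fatou coordinate of $f$.

\begin{lemma}\label{fatou}
We have $y_J\asymp1/J$. The limits $t=\lim t_J$ and $\omega=\lim\omega_J$ exist, and
$t_J=t+O(1/J)$. The function $t$ is continuously differentiable, with
$$t'(y)=y^{-2}\prod_{j\ge0}\frac{f'(y_j)}{V(y_j)^2}>0.$$
\end{lemma}

\begin{proof}
The first claim follows from $1/y_{j+1}-1/y_j=V(y_j)^{-d}\in[1,e]$. Write
$l=\log y_J$ and $\delta=-\log V(y_J)$. By \eqref{taylor},
$$t_{J+1}-t_J=1-\frac{e^\delta-1}{y_J}+d\delta=O(y_J^2).$$
Similarly,
$$\omega_{J+1}-\omega_J=l+\log\mu(y_J)-\frac{(1+l-\delta)e^\delta-1-l}{y_J}
+\frac\delta2+dl\delta-\frac d2\delta^2.$$
Here the first fraction is $l+dly_J-y_J/2+O(y_J^2(1+|l|))$, so the whole
expression is $O(y_J^2(1+|l|))$. Both increments are summable. Finally,
$t_J'(y)=(1-dy_J)\,y^{-2}\prod_{j<J}f'(y_j)/V(y_j)^2$. The factors in the product
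are positive and equal $1+O(y_j^2)$, so $t_J'$ converges locally uniformly.
\end{proof}

In particular, the limit in Theorem~\ref{main} exists and
$\alpha_d=-t(\rho)-\frac12$. We define
\begin{equation}\label{constant}
\tau=\rho\,t'(\rho),\qquad \Cd=\frac{\kappa\,e^{-\omega(\rho)}}{\rho\,\tau^{3/2}}.
\end{equation}

We will also use the functions
$$S(\ell)=\int_0^\ell\frac{s\,ds}{e^s-1},\qquad
T(\ell)=\zeta-S(\ell)=\int_\ell^\infty\frac{s\,ds}{e^s-1}\qquad(\ell\in\mathbb R).$$
The function $S'$ decreases from $\infty$ to $0$, and $T''=-S''>0$. Moreover
$(\log S')''=1/(4\sinh^2(\ell/2))-1/\ell^2<0$. It follows that
$-T/T'=\int_0^\infty S'(\ell+s)/S'(\ell)\,ds$ has negative derivative and decreases
from $\infty$ to $1$. Thus $T'^2-TT''>0$, and $-T'/T$ is an increasing bijection
from $\mathbb R$ to $(0,1)$.

We now introduce the perturbation. Fix $M>1$, put $\bar y=(\rho+y_*)/2$, and choose
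$\eps\in(0,1/4)$ with $S'(\log2\eps)\ge M+1$. Until the end of
Section~\ref{fixedK}, $z>0$ tends to $0$ and
$$L=\log(1/z).$$
The positive constants $c,C$ and all implied constants may depend on $d$, on $M$,
and on a fixed number $y\in(0,\bar y]$ when one is present.

For $u$ in the real interval $\Dom=[\eps,\bar y/z]$, put
$$x=z(u-1),\qquad v=V(x),\qquad U=\phi(u)=uv.$$
When $d=1$, the map $\phi$ is the substitution in the functional equation of Auli
and Elizalde~\cite{AE}. We have $V(\bar y)\le v\le1+O(z)$ and $V(\bar y)>d/(d+1)$.
Since $1-v=xv^{1-d}$,
\begin{equation}\label{contract}
\frac{U-1}{u-1}=1-zuv^{1-d}=v-zv^{1-d}\in[c,1-cz],
\qquad |u-U|\ge cu|x|.
\end{equation}
So the orbit $u_0=u$, $u_{j+1}=\phi(u_j)$ converges monotonically to $1$, and
$\sum_j|u_j-1|=O(|u-1|/z)$. Define
$$\gamma=\frac{v}{(d+1)v-d-zv^{1-d}},\qquad
\lambda(u)=u\gamma v^d(v-zv^{1-d}),\qquad W(u)=\prod_{j\ge0}\lambda(u_j).$$
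Then $\gamma\asymp1$ and $\lambda(u)\asymp u$. Using $|x|=O(zu)$ and $z=O(zu)$ we
find
\begin{equation}\label{loglambda}
\begin{aligned}
\log\lambda(u)&=\log u+(d+1)\log v-\log\Bigl(1-\frac{d(1-v)}{v-zv^{1-d}}\Bigr)\\
&=\log u-x+O(zu|x|).
\end{aligned}
\end{equation}
Hence the product $W$ converges, and $W(u)=\lambda(u)W(U)$.

\begin{lemma}\label{product}
Let $E(\ell)=(\frac1z-\frac12)S(\ell)-\frac\ell2-\frac d2\ell^2$.
\begin{enumerate}
\item[(a)] Uniformly for $u\in\Dom$, we have
$\log W(u)=E(\log u)+O\bigl(zu(1+|\log u|)\bigr)$.
\item[(b)] For each fixed $y\in(0,\bar y]$,
$$\log W(y/z)=\frac\zeta z-\frac\zeta2-\frac d2L^2
+\Bigl(t(y)-\frac12\Bigr)L+\omega(y)+o(1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ell=\log u$. By \eqref{taylor},
$\log U=\ell-x-(d-\frac12)x^2+O(|x|^3)$. Between $\log U$ and $\ell$, the functions
$S'$, $S''$ and $S'''$ are all $O((1+|\ell|)/u)$. Taylor's theorem gives
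\begin{multline*}
E(\ell)-E(\log U)=\frac{S'(\ell)}z\Bigl(x+(d-\tfrac12)x^2\Bigr)
-\frac{S''(\ell)}{2z}x^2\\
-\Bigl(\frac{S'(\ell)}2+\frac12+d\ell\Bigr)x+O\bigl(zu|x|(1+|\ell|)\bigr).
\end{multline*}
We have $(u-1)S'(\ell)=\ell$ and $(u-1)S''(\ell)=1-\ell-S'(\ell)$, so the main terms
add up to $\ell-x$. By \eqref{loglambda} and \eqref{contract},
$$\log\lambda(u)=E(\log u)-E(\log U)+O\bigl(z(1+|\log u|)\,|u-U|\bigr).$$
Sum this along the monotone orbit of $u$, and use $E(0)=0$.

(b) Let $u_0=y/z$ and $J=\lfloor L^2\rfloor$. We have $zu_{j+1}=f(zu_j)+O(z)$ and
$0<f'\le1$, so $zu_j=y_j+O(jz)$. For $j\le J$ this gives $zu_j=y_j(1+O(zJ^2))$, and
hence
$$\log\lambda(u_j)=L+\log\bigl(y_j\mu(y_j)\bigr)+O(zJ^2).$$
By (a), $\log W(u_J)=E(\ell)+o(1)$ with $\ell=L+\log y_J$. Also
$S(\ell)=\zeta-(1+\ell)e^{-\ell}+O(\ell e^{-2\ell})$. Therefore
$$\log W(u_J)=\frac\zeta z-\frac\zeta2-\frac{1+\ell}{y_J}-\frac\ell2
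-\frac d2\ell^2+o(1).$$
Adding $\sum_{j<J}\log\lambda(u_j)$ gives the stated formula with $t_J$ and
$\omega_J$ in place of $t$ and $\omega$. By Lemma~\ref{fatou}, $L(t_J-t)$ and
$\omega_J-\omega$ both tend to $0$.
\end{proof}

\section{Sequences with a prescribed number of runs}\label{fixedK}

The main result of this section is the following estimate.

\begin{theorem}\label{gK}
Fix $M>1$. As $z\to0^+$, uniformly for integers $K$ with $1/M\le Kz\le M$,
$$g_K(z)\sim\Cd\,\Lambda(L)\sqrt{\frac{2\pi}{zT''(\ell)}}\,
\exp\Bigl(-\frac{T(\ell)}z-K\ell+\frac{T(\ell)-\ell-d\ell^2}2\Bigr),$$
where $\ell$ is defined by $-T'(\ell)=Kz$.
\end{theorem}

Throughout the section, $K$ and $\ell$ are as in the theorem. A sequence with $k$
runs and last entry $a$ is in \emph{state} $(k,a)$, where $0\le a<k$. We call $k$
the \emph{level} of the state. Appending an entry $b\in[0,k]$ leads to state $(k,b)$
if $b\le a-d$, and to state $(k+1,b)$ otherwise. For a function $p$ on states,
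extended by zero, and for $0\le b\le k$, put
$$\Lop p(k+1,b)=p(k+1,b)-z\sum_{a\ge b+d}p(k+1,a)-z\sum_{a<b+d}p(k,a).$$

We will construct a positive $p$ for which $\Lop p$ is known up to an error that is
small relative to $p$. Positivity will then let us compare $p$ with a sum over
paths. Comparison with explicit approximate solutions of a positive recurrence was
used for a different problem in \cite{EFW}. Our solution is a sum along orbits of
$\phi$, in the manner of the iterated kernel method of \cite{BMCDK}.

For $u\in\Dom$ with $u\neq1$, define
$$D(s)=1-s-zs^d+zUs^{d+1},\qquad \sum_{m}q_ms^m=\frac1{D(s)},\qquad
\beta_u(k,b)=zU^{1-k}q_{k-1-b},$$
where $q_m=0$ for $m<0$.

\begin{lemma}\label{block}
There is a constant $\theta\in(0,1)$ such that the following hold uniformly in $u$.
For $m\ge0$ we have $\frac12\le q_mv^{-m}\le C$ and $q_mv^{-m}=1+O(zu)$. For
$0\le b\le k\le M/z$,
$$\Lop\beta_u(k+1,b)=z\,\frac{\lambda(u)u^{-k}-U^{-k}}{U-1}
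+O\bigl(\theta^k\beta_u(k+1,b)\bigr).$$
\end{lemma}

\begin{proof}
Multiplying out and using $zu=z+v^{d-1}(1-v)$ shows that
$$D(s/v)=(1-s)\Bigl(1-\sum_{i=1}^dr_is^i\Bigr),\qquad
r_1=\dots=r_{d-1}=\frac{1-v}v,\quad r_d=zuv^{-d}.$$
We have $1-\sum r_i=1/\gamma$ and $\sum|r_i|=O(zu)$. If $u>1$, then all $r_i$ are
positive and their sum is at most $1-c$. If $u<1$, then $\sum|r_i|=O(z)$. So there
is a constant $\theta<1$ such that $1/(1-\sum r_is^i)$ is analytic and uniformly
bounded for $|s|\le1/\theta$. The numbers $q_mv^{-m}$ are the partial sums of its
coefficients. This gives the bounds on $q_m$, as well as
$q_m=v^m(\gamma+O(\theta^m))$.

Since $\theta v\le1-c$, the series
$\sum_m(q_m-\gamma v^m)s^m=1/D(s)-\gamma/(1-vs)$ converges at $s=1$. As
$D(1)=z(U-1)$, we get
\begin{equation}\label{partial}
\sum_{m<k}q_m=\frac1{z(U-1)}-\frac{\gamma v^k}{1-v}+O(\theta^kv^k).
\end{equation}
The definition of $q_m$ is equivalent to
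$$q_m-z\sum_{i\le m-d}q_i+zU\sum_{i\le m-d-1}q_i=1\qquad(m\ge0).$$
Taking $m=k-b$ gives
$$\Lop\beta_u(k+1,b)=zU^{-k}-z\sum_a\beta_u(k,a)
=zU^{-k}\Bigl(1-zU\sum_{m<k}q_m\Bigr).$$
Now insert \eqref{partial}. By \eqref{contract} we have
$z\gamma U/(1-v)=\lambda(u)/(U-1)$, which produces the stated main term. The error
is $O(z^2U\theta^ku^{-k})$. It has the required form because $zU\le1$ and
$\beta_u(k+1,b)\ge\frac12zu^{-k}v^{-b}\ge czu^{-k}$.
\end{proof}

Fix $y\in(0,\bar y]$ and put $u_0=y/z$. Let $\Orb$ be the union of the
$\phi$-orbits of $u_0$ and of $\eps$, starting points included. These orbits approach
$1$ from opposite sides. Define the positive function
$$p=\sum_{u\in\Orb}W(U)\,|U-1|\,\beta_u,$$
where as always $U=\phi(u)$. The sum converges by \eqref{contract}.

\begin{lemma}\label{approx}
For $0\le b\le k\le M/z$,
$$\Lop p(k+1,b)=zW(u_0)u_0^{-k}+\eta(k+1,b)\,p(k+1,b),\qquad
\eta(k+1,b)=O(\theta^k+z^3).$$
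Moreover, $\sum_ap(k,a)=O_k\bigl(W(u_0)u_0^{-k}\bigr)$ for each fixed $k\ge1$.
\end{lemma}

\begin{proof}
Multiply the main term in Lemma~\ref{block} by $W(U)|U-1|$. The result is
$\pm z\,(W(u)u^{-k}-W(U)U^{-k})$, where the sign is that of $u-1$. These terms
telescope along each orbit, and the two limits at $u=1$ cancel. Thus
$$\Lop p(k+1,b)=zW(u_0)u_0^{-k}-zW(\eps)\eps^{-k}
+O\bigl(\theta^kp(k+1,b)\bigr).$$
The orbit of $\eps$ contains a point $U\le2\eps$ with $U=2\eps-O(z)$, and
$p(k+1,b)\ge czW(U)U^{-k}$ for this point. By Lemma~\ref{product}(a) and the choice
of $\eps$,
$$\log\frac{W(U)U^{-k}}{W(\eps)\eps^{-k}}
=\frac1z\int_{\log\eps}^{\log U}\bigl(S'(s)-kz\bigr)\,ds+O(1)
\ge\frac{\log2}z-C.$$
So $zW(\eps)\eps^{-k}=O(z^3p(k+1,b))$. This proves the first claim.

Now fix $k$, and let constants depend on it. We have
$\sum_ap(k,a)=O\bigl(z\sum_{u\in\Orb}\xi(U)\bigr)$, where
$\xi(U)=W(U)|U-1|U^{1-k}$. Since $\lambda(U)\asymp U$, there is a constant $C_1>1$
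such that $\xi(\phi(U))\le\frac12\xi(U)$ whenever $U\ge C_1$. The terms with
$U\ge C_1$ therefore contribute
$$O\bigl(z\,\xi(\phi(u_0))\bigr)=O\bigl(W(u_0)u_0^{-k}\bigr).$$
By Lemma~\ref{product}(a) and \eqref{contract}, the remaining terms contribute
$O(e^{S(\log C_1)/z})$. This is negligible, because $S(\log C_1)<\zeta$ and
$W(u_0)=e^{(\zeta+o(1))/z}$.
\end{proof}

\begin{lemma}\label{laplace}
We have $\sum_bp(K,b)\sim\Gamma$, where
$$\Gamma=\sqrt{\frac{2\pi}{zT''(\ell)}}\;e^{E(\ell)-K\ell}$$
does not depend on $y$.
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{sumK}
\sum_bp(K,b)=\sum_{u\in\Orb}W(U)U^{-K}|U-1|\cdot zU\sum_{m<K}q_m.
\end{equation}
The concave function $S(s)/z-Ks$ has its maximum at $s=\ell$. The point $\ell$ is
bounded, and it exceeds $\log2\eps$.

Consider first the terms with $|\log U-\ell|>z^{2/5}$. On $\Dom$ we have
$\log W(U)=S(\log U)/z+O(L^2)$. We also have $z\sum_{m<K}q_m=O(1)$ and
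$\sum_{u\in\Orb}U|U-1|=O(z^{-3})$. So these terms contribute at most
$\Gamma\exp(-cz^{-1/5}+CL^2)=o(\Gamma)$.

For the other terms write $s=\log U$. By Lemma~\ref{block} and the equation
$Kz=S'(\ell)$,
$$zU\sum_{m<K}q_m\sim e^\ell\int_0^{Kz}e^{-r(e^\ell-1)}\,dr=1.$$
By Lemma~\ref{product}(a),
$$W(U)U^{-K}\sim e^{E(\ell)-K\ell}
\exp\Bigl(-\frac{T''(\ell)(s-\ell)^2}{2z}\Bigr).$$
The intervals between $\log U$ and $\log\phi(U)$, for $u\in\Orb$, tile the range
under consideration apart from the point $0$. In that range their lengths are
$z|U-1|(1+O(z))=O(z)$. So these terms of \eqref{sumK} form $1/z$ times a Riemann
sum of mesh $O(z)$ for a Gaussian of width $\asymp\sqrt z$. Their sum is asymptotic
to $z^{-1}e^{E(\ell)-K\ell}\sqrt{2\pi z/T''(\ell)}=\Gamma$.
\end{proof}

We now return to counting. Give a path of states with $m\ge0$ steps the weight
$z^m$. For $k\le K$, let $\psi(k,b)$ be the total weight of the paths that start at
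$(k,b)$ and end at level $K$. For $0\le k<K$ put
$$\Psi_k=z\sum_{b=0}^k\psi(k+1,b),\qquad\text{and let}\qquad
P(y)=\sum_{k=0}^{K-1}(z/y)^k\Psi_k.$$
Thus $\Psi_k$ is the generating polynomial of the words with $K-k$ runs whose $i$th
run has its entries in $[0,k+i-1]$. Let $X$ be the random variable with
$\Prob(X=k)=(z/\rho)^k\Psi_k/P(\rho)$.

\begin{lemma}\label{tilt}
For each $\delta>0$ there is $c_\delta>0$ such that
$\Prob(|X-\tau L|>\delta L)=O_\delta(z^{c_\delta})$. Moreover,
$P(\rho)\sim\Gamma/W(\rho/z)$.
\end{lemma}

\begin{proof}
Choose a constant $k_0\ge1$ such that $|\eta|\le\frac12$ at all levels from $k_0+1$
to $K$. At these levels Lemma~\ref{approx} says that
$$(1-\eta(k+1,b))\,p(k+1,b)=zW(u_0)u_0^{-k}
+z\sum_{a\ge b+d}p(k+1,a)+z\sum_{a<b+d}p(k,a).$$
When $k=k_0$ we merge the last sum with the first term on the right. By the second
part of Lemma~\ref{approx}, this multiplies that term by a factor between $1$ and
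$C$.

Substituting the equation into itself now expresses $\sum_bp(K,b)$ as a finite sum
of positive terms. There is one term for each path that starts at some $(k+1,b)$
with $k\ge k_0$ and ends at level $K$. The term is the weight of the path, times
$zW(u_0)u_0^{-k}$ (with the extra factor if $k=k_0$), times the product of
$(1-\eta)^{-1}$ over the states visited. A path visits at most $j$ states of level
$j$, so the logarithm of this product is
$$O\Bigl(\sum_{k<j\le K}j(\theta^j+z^3)\Bigr)=O\bigl((k+1)\theta^k+z\bigr).$$
Together with Lemma~\ref{laplace}, this gives
\begin{equation}\label{duality}
\sum_{k=k_0}^{K-1}(z/y)^k\Psi_k\exp\bigl(O((k+1)\theta^k+z)\bigr)
\sim\frac{\Gamma}{W(y/z)}.
\end{equation}
For $k<k_0$, deleting the first run shows that
$\Psi_k\le((1+z)^{k+1}-1)\Psi_{k+1}=O(z\Psi_{k+1})$. So the terms of $P(y)$ with
$k<k_0$ are bounded by a constant times the term with $k=k_0$. Hence
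$P(y)\asymp\Gamma/W(y/z)$ for each fixed $y\in(0,\bar y]$.

Since $\rho<\bar y$, we may apply this with $y=\rho e^h$ for any small fixed $h$ of
either sign. By Lemma~\ref{product}(b),
$$\Ex\,e^{-hX}=\frac{P(\rho e^h)}{P(\rho)}
\asymp\exp\bigl(-L\,(t(\rho e^h)-t(\rho))\bigr).$$
As $t(\rho e^h)-t(\rho)=\tau h+o(h)$, Markov's inequality gives the first claim. In
particular $X\to\infty$ in probability. So for $y=\rho$ the left side of
\eqref{duality} is asymptotic to $P(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gK}]
Split a sequence with $K$ runs after its longest $d$-increasing prefix $w$, say of
length $k$. This gives
$$g_K(z)=a_{K,K}z^K+\sum_{k=1}^Kz^k\sum_w\;z\!\!\sum_{b\le w_k-d}\psi(k,b).$$
We will show that the restriction $b\le w_k-d$ has little effect. For
$0\le b<k\le K$ we have
$$\psi(k,b)=\mathbf 1_{k=K}+z\sum_{a\le b-d}\psi(k,a)
+z\sum_{b-d<a\le k}\psi(k+1,a),$$
where $\psi(K+1,\cdot)=0$. The middle term is at most $\Psi_{k-1}$, and the last
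term is nonincreasing in $b$. So $\psi(k,b)\le\psi(k,b')+\Psi_{k-1}$ whenever
$b'\le b$. Averaging over $b'\in[0,b]$ gives
$$z\,\psi(k,b)\le\Bigl(\frac1{b+1}+z\Bigr)\Psi_{k-1}.$$
Let $m(w)$ be the number of $b\in[0,k]$ with $b>w_k-d$. We claim that
$$z\sum_{w_k-d<b<k}\psi(k,b)\le m(w)\Bigl(\frac2k+z\Bigr)\Psi_{k-1}.$$
If $m(w)\le k/2$, then every $b$ in the sum exceeds $k/2$, and the previous bound
applies. If $m(w)>k/2$, the claim holds because the left side is at most
$\Psi_{k-1}$.

By Lemma~\ref{increasing}, $\sum_wm(w)=a_{k+1,k+1}=O(a_{k,k})$. Also $z\le M/k$.
Therefore
\begin{align*}
g_K(z)-a_{K,K}z^K&=\sum_{k=1}^Ka_{k,k}z^k\Psi_{k-1}\bigl(1+O(1/k)\bigr)\\
&=\frac z\rho\,P(\rho)\;\Ex\Bigl[a_{X+1,X+1}\,\rho^{X+1}
\Bigl(1+O\Bigl(\frac1{X+1}\Bigr)\Bigr)\Bigr].
\end{align*}
The variable in the last expectation is bounded. By Lemmas~\ref{increasing}
and~\ref{tilt}, the expectation is asymptotic to $\kappa(\tau L)^{-3/2}$. So the
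right side is asymptotic to
$$\frac{\kappa}{\rho(\tau L)^{3/2}}\cdot\frac{z\,\Gamma}{W(\rho/z)}.$$
By Lemma~\ref{product}(b) and \eqref{constant}, this is asymptotic to the
expression in the theorem. That expression is at least $e^{-C/z}$, so the term
$a_{K,K}z^K=e^{-KL+O(K)}$ is negligible.
\end{proof}

\section{Asymptotic enumeration}\label{enum}

To extract coefficients from Theorem~\ref{gK} we need a bound for $g_K$ off the
positive axis. Its proof isolates a Bernoulli part of the length, a standard device
for local limit theorems~\cite{DM}.

\begin{lemma}\label{smooth}
Fix $M>1$. There is $c>0$ such that, for small $z>0$, $1/M\le Kz\le M$ and
$|\vartheta|\le\pi$,
$$|g_K(ze^{i\vartheta})|\le g_K(z)\,e^{-cK\vartheta^2}.$$
\end{lemma}

\begin{proof}
Choose a sequence with $K$ runs at random, with probability proportional to
$z^{\text{length}}$. Select at least $K/7$ disjoint triples of consecutive runs, each
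numbered $j-1,j,j+1$ for some $K/2\le j<K$. Condition on all the other runs, and on
the first and last entries of each triple. The triples are then independent.

Consider a triple with first entry $a$ and last entry $b$. A run is determined by its
set of entries, so the total weight of the possible triples is at most
$z^2(1+z)^{3(j+1)}=O(z^2)$. When $j$ is large, all of the following choices are
allowed and may be combined freely.
\begin{itemize}
\item The first run is $(a)$ if $a\le j/2$. Otherwise it is $(a,a')$ with
$a'\le j/4$.
\item The third run is $(b)$ if $b\ge j/2$. Otherwise it is $(b',b)$ with
$3j/4\le b'\le j$.
\item The middle run is $(m_1,m_3)$ or $(m_1,m_2,m_3)$, with $3j/4\le m_1<j$,
$3j/8\le m_2\le5j/8$ and $m_3\le j/4$.
\end{itemize}
Since $jz\ge1/(2M)$, each of the two forms of middle run gives total weight at least
$cz^2$. So the length of the triple takes two consecutive values, each with
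conditional probability at least some constant $c_1>0$. The modulus of its
characteristic function is then at most
$1-2c_1+c_1|1+e^{i\vartheta}|\le e^{-c\vartheta^2}$. Multiply over the triples and
average over the conditioning.
\end{proof}

\begin{theorem}\label{bivariate}
Fix $\delta>0$. As $n\to\infty$, uniformly for $\delta\le k/n\le1-\delta$,
$$a_{n,k}\sim\Cd\,\frac{e^{(T-\ell-d\ell^2)/2}}{\sqrt{T'^2-TT''}}\,
\Bigl(\frac n{eT}\Bigr)^ne^{-k\ell}\,\Lambda\Bigl(\log\frac nT\Bigr).$$
Here $\ell$ is the unique solution of $-T'(\ell)/T(\ell)=k/n$, and $T,T',T''$ are
evaluated at $\ell$.
\end{theorem}

\begin{proof}
The number $\ell$ stays in a compact set. Put $z=T(\ell)/n$, so that
$kz=-T'(\ell)\asymp1$. Let $N$ be the random variable with
$\Prob(N=m)=a_{m,k}z^m/g_k(z)$, and let
$$F(h)=\max_s\Bigl(-\frac{T(s)}{ze^h}-ks\Bigr).$$
The maximiser $s(h)$ satisfies $-T'(s)=kze^h$. So $s(0)=\ell$ and
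$s'(h)=T'(s)/T''(s)$. It follows that
$$F'(0)=\frac Tz=n,\qquad F''(0)=\frac{T'^2-TT''}{zT''}=:\sigma_n^2\asymp n,$$
and that $F'''(h)=O(n)$ for $|h|\le1$.

Let $h=r/\sigma_n$ with $r$ real and fixed. Replacing $z$ by $ze^h$ in
Theorem~\ref{gK} changes all factors other than $\exp(-T(\ell)/z-k\ell)$ by a factor
$1+o(1)$. Therefore
$$\Ex\,e^{h(N-n)}=e^{-hn}\,\frac{g_k(ze^h)}{g_k(z)}
\sim e^{F(h)-F(0)-hn}\longrightarrow e^{r^2/2}.$$
This holds along every sequence of admissible pairs $(n,k)$ with $n\to\infty$.
Convergence of moment generating functions implies convergence in distribution, so
$(N-n)/\sigma_n$ tends to a standard normal variable. By Lemma~\ref{smooth} and
dominated convergence,
$$\sigma_n\Prob(N=n)=\frac1{2\pi}\int_{-\pi\sigma_n}^{\pi\sigma_n}
\Ex\,e^{ir(N-n)/\sigma_n}\,dr\longrightarrow\frac1{\sqrt{2\pi}}.$$
Thus $a_{n,k}\sim g_k(z)z^{-n}/\sqrt{2\pi\sigma_n^2}$, and Theorem~\ref{gK} gives the
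formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first discard the extreme values of $k$. If $k\le n/5$, then
$a_{n,k}\le k^n\le(n/5)^n$.

Suppose next that $m=n-k\le n/50$. There are at most $2^n$ choices for the set $Q$ of
the $m$ positions in $[1,n-1]$ that are not $d$-ascents. Given $Q$, the numbers
$w_i+di+n\,|Q\cap[1,i-1]|$ determine $w$. They increase strictly with $i$ and lie in
$[1,(m+d+1)n]$. So for large $n$,
$$a_{n,k}\le2^n\binom{(m+d+1)n}{n}\le\bigl(2e(m+d+1)\bigr)^n\le(n/5)^n.$$
Since $1/5<1/(e\zeta)$, both ranges contribute $o(n!\,\zeta^{-n})$.

Theorem~\ref{bivariate} covers the remaining values of $k$. In it,
$T^{-n}e^{-k\ell}=e^{-nH(k/n)}$, where
$$H(r)=\max_s\bigl(\log T(s)+rs\bigr).$$
At $r=k/n$ we have $H'=\ell$ and $H''=T^2/(T'^2-TT'')>0$. Now $T(0)=\zeta$,
$T'(0)=-1$ and $T''(0)=\frac12$. So $H$ has its minimum at $r=1/\zeta$, where
$$H=\log\zeta,\qquad \frac1{H''}=\frac{1-\zeta/2}{\zeta^2}=:\sigma^2.$$
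If $|k-n/\zeta|\le n^{3/5}$, then $\ell=O(n^{-2/5})$, and hence
\begin{equation}\label{window}
a_{n,k}\sim\frac{\Cd\,e^{\zeta/2}}{\zeta\sigma}\Bigl(\frac n{e\zeta}\Bigr)^n
\Lambda\Bigl(\log\frac n\zeta\Bigr)
\exp\Bigl(-\frac{(k-n/\zeta)^2}{2\sigma^2n}\Bigr).
\end{equation}
Outside this window, $e^{-nH(k/n)}\le\zeta^{-n}e^{-cn^{1/5}}$, while the other
factors change by at most a power of $n$. So those terms are negligible. Summing
\eqref{window} over $k$ replaces its last factor by $\sigma\sqrt{2\pi n}$, and
Stirling's formula completes the proof.
\end{proof}

Dividing \eqref{window} by $A_n$ gives a local limit theorem.

\begin{corollary}
Let $\sigma^2=3(12-\pi^2)/\pi^4$. Uniformly for $|k-6n/\pi^2|\le n^{3/5}$,
$$\frac{a_{n,k}}{A_n}\sim\frac1{\sigma\sqrt{2\pi n}}
\exp\Bigl(-\frac{(k-6n/\pi^2)^2}{2\sigma^2n}\Bigr).$$
\end{corollary}

The two constants here do not depend on $d$, and they agree with those in the central
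limit theorem for $d=0$ in \cite{HJS}. Under the bijections of \cite{BCD,DS}, the
corollary also describes the dimension of a random matrix with $n$ ones.

B\'enyi, Claesson and Dukes remarked on the difficulty of expressing the exponential
generating function through classical functions. The next corollary rules out one
large class of such expressions.

\begin{corollary}
For every $d\ge1$, neither $\sum_nA_nz^n/n!$ nor $\sum_nA_nz^n$ is D-finite.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Pringsheim's theorem, the first series is singular at
$\pi^2/6$. A D-finite series with rational coefficients satisfies a linear
differential equation with coefficients in $\mathbb Q[z]$, so its singularities are
algebraic. Since $\pi^2/6$ is transcendental, the first series is not D-finite.
Finally, $(A_n)$ is P-recursive if and only if $(A_n/n!)$ is.
\end{proof}

\section{Concluding remarks}

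Our proof assumes $d\ge1$, but a formal substitution of $d=0$ provides a check on the
constants. In that case $V(y)=\mu(y)=1/(1+y)$, $\rho=1$ and $y_j=1/(j+1)$. This gives
$\alpha_0=\frac12$ and $\omega(1)=-\frac12\log2\pi$. Since $a_{k,k}=1$, the factor
$\kappa(\tau L)^{-3/2}$ is replaced by $1$. Theorem~\ref{main} then becomes exactly
Zagier's formula \eqref{zagier}.

We have not proved a rate of convergence. Lemma~\ref{increasing} is applied at an
index of order $\log n$, which suggests a relative error of order $1/\log n$. Small
values of $n$ should therefore not be expected to match the formula closely. It would
be interesting to find a full expansion, and to let $d$ grow with $n$ and follow the
transition to $A_n=n!$. The problem of Dukes and Sagan~\cite[Problem 8.7]{DS} of
finding the generating function in closed form is not settled by our results.

\end{document}
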